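\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\title{Orbit counting for inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $f$ be an inner function with $f(0)=0$ and finite Lyapunov exponent which is not a monomial. Ivrii and Urba\'nski proved that the number of iterated preimages of a typical point in a hyperbolic ball of radius $R$ is asymptotic to a constant times $e^R$ if $f$ is one-component, and that for general $f$ this holds in the Ces\`aro sense. We show that the averaging cannot be removed. The main step is to construct $f$ for which $\log|f'|$ is measurably cohomologous to a lattice valued function. We also prove the asymptotic formula whenever the spectrum of $f$ satisfies the Beurling--Carleson condition. The example shows that the exponent in this condition is sharp.
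\end{abstract}

\section{Introduction}

Let $f$ be an inner function in the unit disc $\D$ with $f(0)=0$ which is not a rotation, and let $f^n$ be its $n$-th iterate. Normalized Lebesgue measure $m$ on $\partial\D$ is invariant and ergodic for $f$ (\cite{Ne}). In many respects the iterates behave like independent random variables. See \cite{Ni}, \cite{NS}, \cite{CFLQ} and \cite{KT} for convergence and limit theorems which hold for every such $f$. This paper is about the analogue of the renewal theorem.

The spectrum $\Sigma$ of $f$ is the closed set formed by its zeros and its singular points on $\partial\D$. The Lyapunov exponent is $\chi=\int\log|f'|\,dm$, where $f'$ is the angular derivative. For $w\in\D\setminus\{0\}$ and $\alpha\in\partial\D$ put
\begin{align*}
\mathcal N(w,R)&=\#\Bigl\{(n,\zeta): n\ge0,\ f^n(\zeta)=w,\ \log\frac{1+|\zeta|}{1-|\zeta|}\le R\Bigr\},\\
\mathcal N(\alpha,R)&=\#\bigl\{(n,\xi): n\ge0,\ f^n(\xi)=\alpha,\ \log|(f^n)'(\xi)|\le R\bigr\}.
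\end{align*}
Here $\xi\in\partial\D$, and orbits which pass through $\Sigma\cap\partial\D$ are not counted. For a monomial $c\zeta^d$ the preimages come in packets, and $e^{-R}\mathcal N$ oscillates. The orbit counting problem asks whether every other $f$ with $\chi<\infty$ satisfies
\begin{equation}\label{count}
\lim_{R\to\infty}e^{-R}\mathcal N(w,R)=\frac1{2\chi}\log\frac1{|w|},\qquad
\lim_{R\to\infty}e^{-R}\mathcal N(\alpha,R)=\frac1\chi
\end{equation}
for almost every $w$ and $\alpha$.

For finite Blaschke products, results of this kind go back to Lalley's renewal theorem \cite{La}. The best results we know of are due to Ivrii and Urba\'nski. In \cite{IU1} they treat the boundary count for one-component inner functions with $\log|f'|\in L^{1+\varepsilon}$. In \cite{IU2} they prove the interior formula for all one-component inner functions with $\chi<\infty$ other than monomials. For general $f$ with $\chi<\infty$ they obtain only the convergence of the averages $R^{-1}\int_0^Re^{-t}\mathcal N(w,t)\,dt$. We show that the answer to the general problem is negative.

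\begin{theorem}\label{thm1}
Given $\varepsilon>0$, there is an inner function $f(\zeta)=\zeta^2S(\zeta)$, where $S$ is a non-constant singular inner function whose singular points form a sequence converging to $1$, with the following properties.
\begin{enumerate}
\item[(a)] For all $0<q<\infty$ and $0<\beta<1$,
$$
\int_{\partial\D}(\log|f'|)^q\,dm<\infty,\qquad\int_{\partial\D}\Bigl(\log\frac1{\dist(\xi,\Sigma)}\Bigr)^\beta dm(\xi)<\infty.
$$
\item[(b)] The set of $w\in\D$ for which $e^{-R}\mathcal N(w,R)$ converges has area less than $\varepsilon$.
\item[(c)] The set of $\alpha\in\partial\D$ for which $e^{-R}\mathcal N(\alpha,R)$ converges has measure zero.
\end{enumerate}
\end{theorem}

The cause is a hidden periodicity. Throughout the paper $\tau=2\pi/\log2$, so that $2^{i\tau}=1$.

\begin{theorem}\label{thm2}
The function $f$ in Theorem~\ref{thm1} can be chosen so that
$$
u=|f'|^{i\tau}\,(u\circ f)\quad\text{a.e.\ on }\partial\D
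$$
for a measurable function $u$ with $|u|=1$ and $\int|u-1|\,dm<\varepsilon$.
\end{theorem}

In particular, the suspension of $f$ under $\log|f'|$ is not weakly mixing. Our last result says that the restriction $\beta<1$ in Theorem~\ref{thm1} is necessary.

\begin{theorem}\label{thm3}
Let $f$ be an inner function with $f(0)=0$ which is not a monomial. Assume
\begin{equation}\label{BC}
\int_{\partial\D}\log\frac1{\dist(\xi,\Sigma)}\,dm(\xi)<\infty.
\end{equation}
Then $\chi<\infty$, and \eqref{count} holds for almost every $w\in\D$ and almost every $\alpha\in\partial\D$.
\end{theorem}

The singular values of a one-component inner function lie in a compact subset of $\D$, so Koebe's Theorem gives $\dist(\xi,\Sigma)\ge c/|f'(\xi)|$. Hence \eqref{BC} holds for all one-component inner functions with $\chi<\infty$. It also holds, for instance, for $\zeta S(\zeta)$ whenever the singular measure of $S$ is supported on a Beurling--Carleson set.

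Our approach comes from Nicolau's paper \cite{Ni}. There the oscillation of a series of iterates with respect to harmonic measure at a point is controlled by the interior orbit of that point, and the orbit is shown to leave the boundary at a geometric rate. Lemmas~\ref{green} and~\ref{osc} are versions of these two principles.

The example is built by successive corrections of $\zeta^2$. At step $k$ we multiply the remaining errors along orbits until they enter an arc of length about $2^{-k}$. This concentrates the error on that arc, where we cancel it with a comb of point masses. Changing a cocycle on a small set in this way is a classical device of ergodic theory; compare \cite{OS}. The difficulty here is quantitative. An interior orbit does not see the comb until it is extremely close to the circle, and the uncorrected errors must not have accumulated by then. The oscillation estimate shows that the comb need not be too fine.

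Section~\ref{s2} introduces random backward orbits. The example is constructed in Section~\ref{s3}, and Section~\ref{s4} completes the proof of Theorem~\ref{thm1}. Theorem~\ref{thm3} is proved in Section~\ref{s5}. Section~\ref{s6} lists some open problems. Standard facts on inner functions can be found in \cite{Ga}.

\section{Backward orbits}\label{s2}

From now on $\Sigma\cap\partial\D$ has measure zero. We use the coordinate $z=x+iy\in\mathbb C/\Z$ given by $\zeta=e^{2\pi iz}$, and write $y(z)=\operatorname{Im}z$ and $dA=dx\,dy$. The circle becomes $\T=\R/\Z$, and $f$ becomes the map $F$ defined by $f(e^{2\pi iz})=e^{2\pi iF(z)}$. Let $\omega_z$ be harmonic measure on $\T$ at $z$, so that $\int_0^1\omega_{x+iy}\,dx=m$. By L\"owner's Lemma, $F$ maps $\omega_z$ to $\omega_{F(z)}$. Put
$$
J(z)=\frac{y(F(z))}{y(z)}\quad(y>0),\qquad J(x)=F'(x)=|f'(e^{2\pi ix})|\quad(x\in\T),\qquad J_n=\prod_{j=0}^{n-1}J\circ F^j.
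$$
With $a=|f'(0)|$, Schwarz's Lemma gives
$$
|f(\zeta)|\le|\zeta|\frac{|\zeta|+a}{1+a|\zeta|}\le|\zeta|e^{-(1-a)(1-|\zeta|)/2},
$$
as in \cite{Po} and \cite[Lemma~2.1]{Ni}. Hence $J\ge1$, and for each $Y>0$ there is $\lambda=\lambda(Y,a)>1$ such that
\begin{equation}\label{escape}
J(z)\ge\lambda,\qquad0\le y\le Y.
\end{equation}

For almost every $w$ with $y(w)>0$, and for almost every $w\in\T$, we have
$$
\sum_{F(z)=w}\frac1{J(z)}=1.
$$
In the first case this follows from Frostman's Theorem, by evaluating the Blaschke product $(f-b)/(1-\bar bf)$ at the origin. In the second it follows from the invariance of $m$. We discard the exceptional points, the critical values, and all their forward images; these form a null set.

For any remaining $w$ we define a random backward orbit. It starts at $z_0=w$, and $z_n$ is chosen among the preimages $z$ of $z_{n-1}$ with probability $1/J(z)$. Let $\mathbb P_w$ be its law, $\E_w$ the expectation, and $S_n=\log J_n(z_n)$. Then $y(z_n)=y(w)e^{-S_n}$. By \eqref{escape} the increments of $S_n$ are bounded below by a positive constant.

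\begin{lemma}\label{green}
Let $Y>1$ and $K=\{1/Y\le y\le Y\}$. For every measurable $g\ge0$,
$$
\int_K\E_w\sum_{n\ge1}g(z_n)\,\frac{dA(w)}{y(w)}\le C(Y,a)\int_{\{y(F(z))\le Y\}}g(z)\,\frac{dA(z)}y.
$$
\end{lemma}

\begin{proof}
After the change of variables $w=F^n(z)$, the left hand side equals
$$
\int g(z)\sum_{n\ge1}1_K(F^n(z))\Bigl(\frac{y\,|(F^n)'(z)|}{y(F^n(z))}\Bigr)^2\,\frac{dA(z)}y.
$$
By Schwarz's Lemma the quotient is at most $C(Y)$ when $F^n(z)\in K$. By \eqref{escape}, an orbit visits $K$ at most $C(Y,a)$ times, and only if $y(F(z))\le Y$.
\end{proof}

Let $\mathcal M(w,R)$ be the number of pairs $(n,z)$ with $F^n(z)=w$ and $J_n(z)\le e^R$. Then
\begin{equation}\label{M}
\mathcal M(w,R)=\E_w\sum_{n\ge0}e^{S_n}1_{\{S_n\le R\}}.
\end{equation}
On $\T$ this is the boundary count. In the interior, $\log\frac{1+|\zeta|}{1-|\zeta|}=\log\coth\pi y$ and $\pi y=\frac12\log(1/|\zeta|)$. So in both cases $e^{-R}\mathcal N$ converges if and only if $e^{-R}\mathcal M$ does, and \eqref{count} means that $e^{-R}\mathcal M(w,R)\to1/\chi$.

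\section{Oscillation estimates and the construction}\label{s3}

In this section $C$ denotes absolute constants, $k$ is a large integer, and $\|\cdot\|_1$ is the norm of $L^1(\T)$. Let $\sigma$ be a positive atomic measure on $\T$, of finite mass $\|\sigma\|$ and with countable closed support. We also regard it as a periodic measure on $\R$. Put
$$
H_\sigma(z)=\pi\int_\T\cot\pi(t-z)\,d\sigma(t),\qquad V_\sigma(z)=\int_\R\frac{d\sigma(t)}{|t-z|^2}.
$$
We consider maps $F=2z+H_\sigma$. They correspond to $f=\zeta^2S$, where $S$ is the singular inner function with measure $2\pi^2\sigma$, and they satisfy $J=2+V_\sigma$.

Each $F^j$ is a self-map of the upper half-plane. By the Herglotz representation, $y(F^j(x+iy))/y$ decreases in $y$. Hence for almost every $x$,
\begin{equation}\label{julia}
y(F^j(x+iy))\le y\,J_j(x).
\end{equation}
Since $f^L$ vanishes to order $2^L$ at the origin, we also have
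\begin{equation}\label{orth}
\int_\T e^{2\pi ilx}\,G(F^L(x))\,dx=0,\qquad0<|l|<2^L,\quad G\in L^1(\T).
\end{equation}

For a bounded function $g$ on $\T$ define
$$
\osc(g,z)=\iint|g(s)-g(t)|\,d\omega_z(s)\,d\omega_z(t),\qquad\Omega_y(g)=\int_0^1\osc(g,x+iy)\,dx.
$$
Then $\Omega_y$ is a seminorm and $\Omega_y(g)\le2\|g\|_1$. An \emph{$N$-step function} is a function which is constant on each cell $[l/N,(l+1)/N)$. If $x$ lies in a cell and $y=1/N$, the density of $\omega_{x+iy}$ on that cell is at least $N/2\pi$. Choosing a suitable value of $g$ in each cell, we see that every unimodular $g$ has a unimodular $N$-step approximation $g^*$ with
\begin{equation}\label{step}
\|g-g^*\|_1\le C\,\Omega_{1/N}(g).
\end{equation}

We say that $g$ has \emph{complexity at most $n$} if $|g|\le1$ and there is a set $Z$ of at most $n$ points such that $|g'(x)|\le20/\dist(x,Z)$ off $Z$. This holds for step functions with $n$ jumps and $|g|\le1$. It also holds for $J^{i\tau}$ when $\sigma$ has $n$ atoms, because $|J'|\le2J/\dist(x,\operatorname{supp}\sigma)$ and $2\tau<20$.

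\begin{lemma}\label{osc}
Let $g$ have complexity at most $n$, and let $0<p\le1/2$, $\delta>0$ and $M\ge1$. Then
$$
\Omega_y(g\circ F^j)\le C\delta+C\Bigl(\frac{ny}\delta\Bigr)^{p/M}\int_\T J^p\,dm,\qquad0\le j\le M.
$$
\end{lemma}

\begin{proof}
Multiplying $g$ by a cutoff function which vanishes within $\delta/n$ of $Z$, we get $g_0$ with $|g_0|\le1$, $\|g-g_0\|_1\le4\delta$ and Lipschitz constant $L\le21n/\delta$. Since $F$ preserves $m$, replacing $g$ by $g_0$ costs at most $8\delta$.

The Poisson kernel has a finite moment of order $1/2$, so
$$
\osc(g_0,z)\le C\min\{1,Ly(z)\}^{1/2}\le C(Ly(z))^{p/M}.
$$
By L\"owner's Lemma, $\osc(g_0\circ F^j,z)=\osc(g_0,F^j(z))$. Thus \eqref{julia} gives
$$
\Omega_y(g_0\circ F^j)\le C(Ly)^{p/M}\int J_M^{p/M}\,dm.
$$
By H\"older's inequality with $M$ equal exponents, the last integral is at most $\int J^p\,dm$.
\end{proof}

We fix the parameters
$$
T_k=k^{17}2^k,\qquad\eta_k=k^{-19}2^{-k},\qquad A_k=2^{-k}\bigl[1,\tfrac32\bigr),\qquad A_k^*=2^{-k}\bigl[\tfrac78,\tfrac{13}8\bigr).
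$$
The arcs $A_k^*$ are pairwise disjoint. Let $N_k$ be the least power of $2$ with $N_k\ge e^{2T_k/3}$, and put $\rho_k=2^{-5k}/N_k$. The next result moves the error in the equation of Theorem~\ref{thm2} to the arc $A_k$.

\begin{lemma}\label{move}
Assume that $\sigma$ has at most $e^{T_{k-1}}$ atoms and that $\int J^{1/4}\,dm\le2^{2k^{12}}$. Let $u$ be a unimodular step function with at most $e^{T_{k-1}}$ jumps such that $\|J^{i\tau}\,u\circ F-u\|_1\le\eta_{k-1}$. Then there are unimodular $N_k$-step functions $u^*$ and $\theta$ such that
\begin{gather*}
\|u^*-u\|_1\le Ck^{-16},\qquad\|\theta\,u^*\circ F-u^*\|_1\le C4^{-k},\\
\int_{\T\setminus A_k}|\theta-J^{i\tau}|\,dm\le C4^{-k},\qquad\|\theta-J^{i\tau}\|_1\le C\eta_k.
\end{gather*}
\end{lemma}

\begin{proof}
Write $A=A_k$ and $M=k^32^k$. Let $h(x)$ be the first $j\ge0$ with $F^j(x)\in A$. We first show that
\begin{equation}\label{hit}
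m(h>M)\le4^{-k}.
\end{equation}
Let $b$ be the tent function of height $1$ on $A$. Then $\int b\,dm=2^{-k-2}$ and $|\hat b(l)|\le C2^k/l^2$. By \eqref{orth} with $L=3k$, every bounded $G\ge0$ satisfies
$$
\int b\,(G\circ F^{3k})\,dm\ge(2^{-k-2}-C2^{-2k})\int G\,dm\ge2^{-k-3}\int G\,dm.
$$
Applying this repeatedly to products of the functions $(1-b)\circ F^{3kj}$, we get $m(h>M)\le(1-2^{-k-3})^{\lfloor M/3k\rfloor}$. This gives \eqref{hit}.

Define
$$
E=J^{i\tau}\,\frac{u\circ F}u,\qquad v(x)=\prod_{0\le j<\min\{h(x),M\}}E(F^j(x)),\qquad\tilde u=uv,\qquad\tilde\theta=\frac{\tilde u}{\tilde u\circ F}.
$$
Then $\|\tilde u-u\|_1\le M\eta_{k-1}\le Ck^{-16}$, and $J^{i\tau}/\tilde\theta=E\,(v\circ F)/v$. This quotient equals $1$ where $1\le h\le M$. By \eqref{hit},
$$
\int_{\T\setminus A}|\tilde\theta-J^{i\tau}|\,dm\le2\cdot4^{-k}.
$$
On $A$ the quotient is a product of factors $E\circ F^j$ with $0\le j<r$, where $r=1+h\circ F$ is the return time to $A$. Kac's Lemma gives
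$$
\int_A|\tilde\theta-J^{i\tau}|\,dm\le\int_A\sum_{0\le j<r}|E\circ F^j-1|\,dm\le\|E-1\|_1\le\eta_{k-1}.
$$

It remains to estimate oscillations. For $s,t\in\T$ we have
$$
|v(s)-v(t)|\le\sum_{0\le j<M}\bigl(2|1_A(F^j(s))-1_A(F^j(t))|+|E(F^j(s))-E(F^j(t))|\bigr).
$$
Hence $\Omega_y(\tilde u)$ and $\Omega_y(\tilde\theta)$ are bounded by sums of $CM$ terms $\Omega_y(g\circ F^j)$, where $j\le M+1$ and $g$ is $u$, $J^{i\tau}$ or $1_A$.

Apply Lemma~\ref{osc} with $y=1/N_k$, $n=e^{T_{k-1}}$, $\delta=2^{-4k}$ and $p=k^{-12}$. Jensen's inequality gives $\int J^p\,dm\le2^8$. Since $T_{k-1}\le T_k/2$, we have $ny/\delta\le e^{-T_k/7}$, and so
$$
(ny/\delta)^{p/(M+1)}\le e^{-k^2/14}\le\delta.
$$
Therefore $\Omega_y(\tilde u)+\Omega_y(\tilde\theta)\le CM2^{-4k}\le4^{-k}$. Take as $u^*$ and $\theta$ the approximations of $\tilde u$ and $\tilde\theta$ given by \eqref{step}. The four estimates follow, because $\tilde\theta\,\tilde u\circ F=\tilde u$ and $F$ preserves $m$.
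\end{proof}

We next construct a comb whose potential is close to a power of $2$ at most points. The function $\sin^{-2}\pi x$ is flat at $x=1/2$, so it is within $Ck^{-20}$ of $1$ on an interval of length $k^{-10}$. This quadratic gain is what makes $\sum T_k\eta_k$ converge.

\begin{lemma}\label{comb}
There is a measure $\gamma=\gamma_k$ on $\T$, with at most $2^{5k^{12}}$ atoms and $\|\gamma\|\le1$, such that $V_\gamma\ge1$ on $\T$ and
$$
\int V_\gamma^{1/4}\,dm\le2^{k^{12}},\qquad\|V_\gamma^{i\tau}-1\|_1\le Ck^{-20}.
$$
\end{lemma}

\begin{proof}
Put $b=2^{5k}$, $\Lambda=2^{3k}$, $\kappa=2^{-k}$ and $W=k^{11}$. Let $\Delta$ be a half-open interval centred at $1/2$, with endpoints in $b^{-1}\Z$ and length between $k^{-10}$ and $2k^{-10}$. Write $\{x\}$ for the fractional part, and let $G_j$ be the set of $x\in\R$ with $\{b^ix\}\notin\Delta$ for $0\le i<j$. Define
$$
\gamma=\sum_{j=0}^{W-1}\nu_j,\qquad\nu_j=\pi^{-2}\Lambda^jb^{-2j}\sum_{t\in G_j\cap\,b^{-j}\Z}\delta_t.
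$$
Without the restriction $t\in G_j$, the potential of $\nu_j$ would be $\Lambda^j\sin^{-2}(\pi b^jx)$. So this function is an upper bound for $V_{\nu_j}$, with equality for $j=0$. All the statements except the last follow.

Call $x$ good if two conditions hold. First, for every $i<W$ the number $\{b^ix\}$ is at distance at least $\kappa$ from $0$, $1$ and the endpoints of $\Delta$. Second, $\{b^jx\}\in\Delta$ for some $j<W$. The digits of $x$ in base $b$ are independent, so the points which are not good have measure at most $6W\kappa+(1-k^{-10})^W\le k^{-20}$.

Let $x$ be good, and take the least such $j$. The levels $i<j$ contribute to $V_\gamma(x)$ at most
$$
C\Lambda^{j-1}\kappa^{-2}=C\Lambda^j2^{-k}.
$$
The atoms of a level $i>j$ are at distance at least $\kappa b^{-j}$ from $x$. These levels contribute at most
$$
C\sum_{i>j}\frac{\Lambda^i}{\kappa b^{i-j}}\le C\Lambda^j2^{-k}.
$$
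Finally, the distance from $x$ to the complement of $G_j$ is at least $\kappa b^{1-j}$. Hence
$$
V_{\nu_j}(x)=\Lambda^j\bigl(\sin^{-2}(\pi b^jx)+O(1/\kappa b)\bigr)=\Lambda^j\bigl(1+O(k^{-20})\bigr).
$$
Since $\Lambda^{i\tau}=1$, the proof is complete.
\end{proof}

\begin{lemma}\label{fix}
Let $\theta$ be a unimodular $N_k$-step function. There is a non-zero measure $\sigma_k$ on $A_k$, with $\|\sigma_k\|\le\rho_k$ and at most $2^{5k^{12}}/\rho_k$ atoms, which has the following properties.
\begin{enumerate}
\item[(a)] $V_{\sigma_k}(x)\le2^{k+1}V_{\gamma_k}(x/\rho_k)$ on $\T$.
\item[(b)] $V_{\sigma_k}(x+iy)\le C8^{-k}$ whenever $x\notin A_k^*$.
\item[(c)] If $Q\ge2$ on $\T$ and $Q\le3$ on $A_k$, then
$$
\int_{A_k}|(Q+V_{\sigma_k})^{i\tau}-\theta|\,dm+\int_{\T\setminus A_k}|(Q+V_{\sigma_k})^{i\tau}-Q^{i\tau}|\,dm\le Ck^{-20}2^{-k}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho=\rho_k$. Let $\gamma^\rho$ be $\rho^2$ times the image of the periodic measure $\gamma_k$ under $t\mapsto\rho t$. Then $V_{\gamma^\rho}(x)=V_{\gamma_k}(x/\rho)$, and each period has mass at most $\rho^2$. For each cell $I\subset A_k$ choose $a_I\in[2^k,2^{k+1})$ such that $a_I^{i\tau}$ is the value of $\theta$ on $I$. Put $a_I=0$ for the other cells, and let $\sigma_k=a_I\gamma^\rho$ on $I$. The bounds for the mass and the number of atoms are clear, as is (a). Part (b) follows from $V_{\sigma_k}\le C\rho4^k$ for $x\notin A_k^*$.

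Outside a set of measure $2\cdot4^{-k}$, a point $x\in I$ is at distance at least $4^{-k}/N_k=8^k\rho$ from the ends of $I$. At such points
$$
|V_{\sigma_k}(x)-a_IV_{\gamma_k}(x/\rho)|\le C2^k8^{-k}=C4^{-k}.
$$
If $I\subset A_k$, this gives $Q+V_{\sigma_k}=a_IV_{\gamma_k}(x/\rho)(1+O(2^{-k}))$. Now (c) follows from Lemma~\ref{comb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2} and of part (a) of Theorem~\ref{thm1}]
Fix a large $k_0$, and start with $\mu_{k_0}=0$ and $u_{k_0}=1$. We construct measures $\mu_k=\sigma_{k_0+1}+\dots+\sigma_k$ and unimodular $N_k$-step functions $u_k$. Write
$$
F_k=2z+H_{\mu_k},\qquad\phi_k=(2+V_{\mu_k})^{i\tau},\qquad n_k=2^{6k^{12}}/\rho_k.
$$
Note that $N_k\le n_k\le e^{T_k}$. The induction hypothesis is that $\mu_k$ has at most $n_k$ atoms and that
\begin{equation}\label{ind}
\|\phi_k\,u_k\circ F_k-u_k\|_1\le\eta_k.
\end{equation}
It holds for $k=k_0$, since $2^{i\tau}=1$.

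Suppose it holds for $k-1$, and put $Q=2+V_{\mu_{k-1}}$. Lemmas~\ref{comb} and~\ref{fix} give $\int Q^{1/4}\,dm\le2^{2k^{12}}$, and $Q\le3$ on $A_k$. Apply Lemma~\ref{move} to $\mu_{k-1}$ and $u_{k-1}$, and put $u_k=u^*$. Then apply Lemma~\ref{fix} to the resulting $\theta$ to obtain $\sigma_k$. The bound for the number of atoms holds, and
$$
\|\phi_k-\theta\|_1\le Ck^{-20}2^{-k}.
$$
If $u_k(F_k(x))\ne u_k(F_{k-1}(x))$, then either $|H_{\sigma_k}(x)|\ge4^{-k}/N_k$, or $F_{k-1}(x)$ is within $4^{-k}/N_k$ of $N_k^{-1}\Z$. By Kolmogorov's weak type estimate and the invariance of $m$, this happens on a set of measure at most $C4^{-k}$. So the left hand side of \eqref{ind} is at most $Ck^{-20}2^{-k}\le\eta_k$, and the induction continues. We have also obtained
\begin{equation}\label{inc}
\|u_k-u_{k-1}\|_1\le Ck^{-16},\qquad\|\phi_k-\phi_{k-1}\|_1\le C\eta_k.
\end{equation}

Let $\sigma=\sum_{k>k_0}\sigma_k$ and $F=2z+H_\sigma$. The atoms of $\sigma$ accumulate only at $0$. By \eqref{inc}, $u_k$ converges in $L^1$ to a unimodular function $u$. All the maps $F_k$ and $F$ preserve $m$, and $F_k\to F$ almost everywhere. Approximating $u$ by continuous functions, we see that $u_k\circ F_k\to u\circ F$ in $L^1$. Hence
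\begin{equation}\label{cob}
u=J^{i\tau}\,u\circ F\quad\text{a.e.\ on }\T,\qquad\|u-1\|_1\le C/k_0.
\end{equation}

The arc $A_k^*$ is a union of periods of $V_{\gamma_k}(x/\rho_k)$, and on it $J\le3+2^{k+1}V_{\gamma_k}(x/\rho_k)$. By Lemma~\ref{comb},
$$
\int_{A_k^*}(\log J)^q\,dm\le C(q)k^{12q}2^{-k}.
$$
Outside these arcs $J\le2+C8^{-k_0}$. So all moments of $\log J$ are finite, and
\begin{equation}\label{small}
\int_\T\log(J/2)\,dm\le C/k_0.
\end{equation}

Finally, the interval $[2^{-k},2^{-k+1})$ contains at most $e^{T_k}$ atoms. Hence the mean of $\log(1/\dist(e^{2\pi ix},\Sigma))$ over it is at most $CT_k$. For $\beta<1$ the series $\sum2^{-k}T_k^\beta$ converges, and Jensen's inequality gives the second estimate in (a).
\end{proof}

\section{Divergence}\label{s4}

In this section $F$ and $u$ are the functions just constructed, and $u(z)$ denotes the harmonic extension of $u$. The constants $C(Y)$ do not depend on $k_0$. We first show that \eqref{cob} persists in the interior with an integrable error.

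\begin{lemma}\label{dini}
For every $Y>1$,
$$
\int_{\{0<y\le Y\}}\bigl|J(z)^{i\tau}u(F(z))-u(z)\bigr|\,\frac{dA(z)}y\le\frac{C(Y)}{k_0}.
$$
\end{lemma}

\begin{proof}
Write $\phi=J^{i\tau}$ and
$$
\Gamma(y)=\int_0^1\int|\phi(x+iy)-\phi(t)|\,d\omega_{x+iy}(t)\,dx.
$$
Define $\Gamma_k$ in the same way from $\phi_k$. By \eqref{cob} and L\"owner's Lemma,
$$
\phi(z)u(F(z))-u(z)=\int(\phi(z)-\phi(t))\,u(F(t))\,d\omega_z(t).
$$
So it is enough to estimate $\int_0^Y\Gamma(y)\,dy/y$.

Let $d_k(x)$ be the distance from $x$ to the atoms of $\mu_k$. Then
$$
|\phi_k(x+iy)-\phi_k(t)|\le C\Bigl(\frac{|t-x|+y}{d_k(x)}\Bigr)^{1/2}.
$$
This is trivial if $|t-x|+y>d_k(x)/2$. Otherwise it follows by comparing the two potentials atom by atom. Since $\int d_k^{-1/2}\,dm\le Cn_k^{1/2}$, we obtain $\Gamma_k(y)\le C(n_ky)^{1/2}$. Also $\Gamma_{k_0}=0$.

Put $y_{k_0}=Y$, and $y_k=2^{-4k}/n_k$ for $k>k_0$. If $y_k<y\le y_{k-1}$, then \eqref{inc} gives
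\begin{align*}
\Gamma(y)&\le\Gamma_{k-1}(y)+\|\phi-\phi_{k-1}\|_1+\int_0^1|\phi-\phi_{k-1}|(x+iy)\,dx\\
&\le C\eta_k+C\sum_{j\ge k}\int_0^1\min\{1,V_{\sigma_j}(x+iy)\}\,dx.
\end{align*}
The last integral is at most $\pi\|\sigma_j\|/y$. By Lemma~\ref{fix}(b) it is also at most $C2^{-j}$. It appears only for $y>y_j$, and
$$
\int_{y_j}^\infty\min\{2^{-j},\rho_j/y\}\,\frac{dy}y=2^{-j}\bigl(1+\log(2^j\rho_j/y_j)\bigr)\le Cj^{12}2^{-j}.
$$
Since $\log(y_{k-1}/y_k)\le C(Y)T_k$ and $T_k\eta_k=k^{-2}$, we conclude that
$$
\int_0^Y\Gamma(y)\,\frac{dy}y\le C(Y)\sum_{k>k_0}\bigl(k^{-2}+k^{12}2^{-k}\bigr)\le\frac{C(Y)}{k_0}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of parts (b) and (c) of Theorem~\ref{thm1}]
For $0<s<1$ let
$$
Z(w,s)=\E_w\sum_{n\ge0}e^{-(s+i\tau)S_n}=(1+s+i\tau)\int_0^\infty\mathcal M(w,R)\,e^{-(1+s+i\tau)R}\,dR.
$$
If $e^{-R}\mathcal M(w,R)$ converges, then $sZ(w,s)\to0$ as $s\to0$, because $\tau\ne0$.

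We start with (b). Let $K$ be as in Lemma~\ref{green}, and put $G(z)=u(z)y^{s+i\tau}$. Write
$$
G(F(z))-G(z)=(2^s-1)y^{s+i\tau}+\mathcal E(z).
$$
When $y(F(z))=yJ(z)\le Y$ we have
$$
|\mathcal E(z)|\le Y\bigl|J(z)^{i\tau}u(F(z))-u(z)\bigr|+\bigl((yJ(z))^s-(2y)^s\bigr)+sy^s|u(z)-1|.
$$
Since $J(z)\le J(x)$, the middle term is at most $\min\{Y,yJ(x)\}^s-\min\{Y,2y\}^s$. The integral of this expression against $dy/y$ is $Y^s\log(J(x)/2)$. Hence Lemma~\ref{dini}, \eqref{cob} and \eqref{small} give
$$
\int_{\{y(F(z))\le Y\}}|\mathcal E|\,\frac{dA}y\le\frac{C(Y)}{k_0},\qquad0<s<1.
$$
Along a backward orbit $G(z_n)\to0$, so $G(w)=\sum_{n\ge1}(G\circ F-G)(z_n)$. Taking expectations and applying Lemma~\ref{green} with $a=0$, we get
$$
\int_K\bigl|G(w)-(2^s-1)\,y(w)^{s+i\tau}(Z(w,s)-1)\bigr|\,\frac{dA(w)}{y(w)}\le\frac{C(Y)}{k_0}.
$$
Let $B$ be the set of $w\in K$ for which $e^{-R}\mathcal M(w,R)$ converges. Letting $s\to0$, Fatou's Lemma gives $\int_B|u|\,dA\le C(Y)/k_0$. By \eqref{cob} we also have $\int_K|u-1|\,dA\le C(Y)/k_0$. So $B$ has area at most $C(Y)/k_0$. Choose $Y$ so that the part of $\D$ not corresponding to $K$ has area less than $\varepsilon/2$, and then choose $k_0$ large. This proves (b).

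For (c), consider the transfer operator $\mathcal Lg(w)=\E_wg(z_1)$, which is a contraction on $L^1(\T)$. By \eqref{cob}, $J_n^{-i\tau}=\bar u\,(u\circ F^n)$. Hence
$$
Z(\cdot,s)=u\sum_{n\ge0}\mathcal L^n(J_n^{-s}\,\bar u).
$$
Since $J\ge2$, the ergodic theorem in $L^1$ gives
$$
s\sum_n\|J_n^{-s}-e^{-sn\chi}\|_1\le s^2\sum_n2^{-sn}\|\log J_n-n\chi\|_1\to0,\qquad s\to0.
$$
By \eqref{orth} and the density of trigonometric polynomials, $\mathcal L^n\bar u\to\int\bar u\,dm$ in $L^1$. Therefore
$$
sZ(\cdot,s)\to\frac u\chi\int\bar u\,dm\quad\text{in }L^1(\T).
$$
By \eqref{cob} the limit is non-zero almost everywhere. Passing to a sequence along which the convergence holds almost everywhere, we obtain (c).
\end{proof}

\section{Convergence}\label{s5}

Now let $f$ satisfy the hypotheses of Theorem~\ref{thm3}, and write $d(x)=\dist(e^{2\pi ix},\Sigma)\le1$. Logarithmic differentiation of the canonical factorization gives
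$$
F'(z)=\int_\Sigma\frac{\zeta\,d\nu(b)}{(\zeta-b)(1-\bar b\zeta)},\qquad\zeta=e^{2\pi iz},
$$
for a finite positive measure $\nu$. When $|\zeta|=1$ the kernel equals $|\zeta-b|^{-2}$. Hence $J(x)\le\|\nu\|/d(x)^2$, and $\chi<\infty$. Moreover, for an absolute constant $c>0$,
\begin{equation}\label{dist}
F'(z)=F'(x)\bigl(1+O(|z-x|/d(x))\bigr),\qquad|z-x|\le c\,d(x).
\end{equation}

The next lemma is the usual construction of inverse branches in Pesin theory; compare \cite{PU}. We write $x_n=\operatorname{Re}z_n$, and $D(x,\delta)$ for the disc of centre $x$ and radius $\delta$.

\begin{lemma}\label{branch}
Let $(z_n)$ be a backward orbit with $y(z_0)\ge0$. Let $0<\delta\le1/4$ satisfy $\delta\ge2y(z_0)$, and let $L\le\infty$. Assume
\begin{equation}\label{sum}
\delta\sum_{1\le n\le L}\frac{e^{-S_n}}{d(x_n)}\le\varepsilon,
\end{equation}
where $\varepsilon$ is less than a small absolute constant. Then for $n\le L$ there is an inverse branch $\psi_n$ of $F^n$ on $D=D(x_0,\delta)$, real on the real axis, with $\psi_n(z_0)=z_n$ and $e^{S_n}\psi_n'=1+O(\varepsilon)$. If $L=\infty$, then $e^{S_n}\psi_n'$ converges uniformly on $D$.
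\end{lemma}

\begin{proof}
Put $\varepsilon_n=\delta e^{-S_n}/d(x_n)$. Suppose that $\psi_{n-1}$ has been defined and that $|\psi_{n-1}'|\le2e^{-S_{n-1}}$. Then $\psi_{n-1}(D)\subset D(z_{n-1},4\delta e^{-S_{n-1}})$.

The disc $D_n=D(x_n,10\delta e^{-S_n})$ contains $D(z_n,9\delta e^{-S_n})$. By \eqref{dist}, applied also along the segment from $x_n$ to $z_n$, we have $F'=J(z_n)(1+O(\varepsilon_n))$ on $D_n$. So a lift of $F$ is univalent on $D_n$, and its image contains $\psi_{n-1}(D)$. This defines $\psi_n$, with
$$
e^{S_n}\psi_n'=e^{S_{n-1}}\psi_{n-1}'\,(1+O(\varepsilon_n)).
$$
The statement follows by induction.
\end{proof}

For almost every $w$, in the interior or on $\T$, we have
\begin{equation}\label{as}
\sum_{n\ge1}\frac{e^{-S_n}}{d(x_n)}<\infty\qquad\mathbb P_w\text{-almost surely}.
\end{equation}
In the interior, this follows from Lemma~\ref{green} with $g=\min\{1,y/d(x)\}$, whose integral is finite by \eqref{BC}. On $\T$, if $w$ is distributed according to $m$, then so is each $z_n$. By \eqref{BC} and the Borel--Cantelli Lemma, $d(z_n)\ge\lambda^{-n/2}$ for all large $n$, while $e^{-S_n}\le\lambda^{-n}$.

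The proof of the next lemma follows the scheme of Sullivan's dichotomy between linear and non-linear repellers (\cite{Su}, \cite{PU}).

\begin{lemma}\label{rigid}
Let $\Phi$ be a bounded measurable function on $\T\times\R$, uniformly Lipschitz in the second variable. Assume $\Phi(x,s)=\Phi(F(x),s-\log J(x))$ almost everywhere. Then $\Phi$ is constant almost everywhere.
\end{lemma}

\begin{proof}
Consider $\Theta(x)=\Phi(x,\cdot)$ as a map into $C(\R)$, with the topology of locally uniform convergence. If $\Theta(x)$ is a constant function for almost every $x$, the result follows from the ergodicity of $F$. Otherwise, Lusin's Theorem gives a compact set $X$ of positive measure on which $\Theta$ is continuous and all its values are non-constant functions. By Egorov's Theorem, there is a set $X'\subset X$ of positive measure at whose points the density of $X$ tends to $1$ uniformly.

When $w$ is distributed according to $m$, the process $(z_n)$ is stationary and ergodic. So we can fix a backward orbit in $\T$ which satisfies \eqref{as}, and which visits $X'$ and every arc infinitely often. Lemma~\ref{branch} gives branches $\psi_n$ on a disc $D$, and a univalent function $\psi$, real on $I=D\cap\R$, with $\psi'=\lim e^{S_n}\psi_n'$. Take a subsequence along which $z_n\in X'$ and $z_n\to x^*\in X$. The intervals $\psi_n(I)$ shrink and the branches have bounded distortion. Hence, along this subsequence, $\Theta\circ\psi_n\to\theta=\Theta(x^*)$ in measure on $I$.

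Let $a$ be any index such that $\psi_a(D)$ is relatively compact in $D$, modulo $\Z$. The invariance of $\Phi$ gives, for almost every $x\in I$,
$$
\Phi(\psi_n(\psi_a(x)),s)=\Phi(\psi_n(x),s+c_n(x)),\qquad c_n=\log\frac{(\psi_n\circ\psi_a)'}{\psi_n'}.
$$
The functions $c_n$ converge uniformly to $c=\log\bigl((\psi\circ\psi_a)'/\psi'\bigr)$. So $c(x)$ is a period of $\theta$ for almost every $x\in I$. The periods of $\theta$ form a discrete group and $c$ is continuous, so $c$ is constant. Thus $\psi\circ\psi_a=g^{-1}\circ\psi$, where $g$ is a real affine map of slope greater than $1$ with its fixed point in $\psi(I)$.

Choose two such indices $a_1,a_2$ for which $\psi_{a_1}(D)$ and $\psi_{a_2}(D)$ are disjoint. The corresponding maps $g_1,g_2$ have different fixed points. Adding a constant to $\psi$, we may assume that $g_1(z)=bz$ with $b>1$. On the upper half of $\psi(D)$, the function $P=\exp(2\pi i\psi^{-1})$ satisfies $P=f^{a_j}\circ P\circ g_j^{-1}$ for $j=1,2$. The first of these identities extends $P$ to an analytic map of the upper half-plane into $\D$, and then
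$$
f^{a_j}\circ P=P\circ g_j,\qquad j=1,2.
$$
It follows that $P\circ g_1\circ g_2=P\circ g_2\circ g_1$. The maps $g_1\circ g_2$ and $g_2\circ g_1$ are different and have the same slope. So $P$ has a least positive period $\ell$.

The first identity shows that $b\ell$ is also a period, so $b$ is an integer. Write $P(z)=B(e^{2\pi iz/\ell})$, where $B$ is a non-constant analytic self-map of $\D$. Then
$$
f^{a_1}(B(\zeta))=B(\zeta^b),
$$
and in particular $B(0)=0$. Write $f(\zeta)=\zeta^qh(\zeta)$ with $h(0)\ne0$. Comparing orders at the origin gives $b=q^{a_1}$. Schwarz's Lemma gives $|f^{a_1}(\zeta)|\le|\zeta|^b|h(\zeta)|^{b/q}$. So the leading coefficient $B_0$ of $B$ satisfies
$$
|B_0|\le|B_0|^b\,|h(0)|^{b/q}.
$$
Since $0<|B_0|\le1$, we get $|h(0)|=1$. Hence $f$ is a monomial, which is a contradiction.
\end{proof}

Fix a compactly supported Lipschitz function $\varphi$ on $\R$, and put
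$$
U(w,t)=\E_w\sum_{n\ge0}\varphi(S_n-t),\qquad U_\infty=\frac1\chi\int_\R\varphi.
$$
By \eqref{escape}, each backward orbit contributes a bounded amount to this sum. We now pass to limits of translates, as in Feller's proof of the renewal theorem \cite{Fe}.

\begin{lemma}\label{avg}
For every arc $I\subset\T$ we have $\int_IU(w,t)\,dm(w)\to m(I)U_\infty$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The functions
$$
\Phi_t(x,s)=\sum_{n\ge0}1_I(F^n(x))\,\varphi(\log J_n(x)-s-t)
$$
are uniformly bounded and uniformly Lipschitz in $s$. A change of variables gives $\int_IU(w,t)\,dm(w)=\int\Phi_t(x,0)\,dx$.

The map $T(x,s)=(F(x),s-\log J(x))$ preserves Lebesgue measure, and
$$
\Phi_t-\Phi_t\circ T=1_I(x)\,\varphi(-s-t)\to0.
$$
Hence every weak$^*$ limit of $\Phi_t$ is $T$-invariant. By Lemma~\ref{rigid} it is constant.

To find the constant, integrate over the region $\{0\le s<\log J(x)\}$, which has measure $\chi$. Let $\varphi_1(v)=\int_{-\infty}^v\varphi$ and
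$$
b_n=\int1_I(F^n(x))\,\varphi_1(\log J_n(x)-t)\,dx.
$$
By the invariance of $m$, the term with index $n\ge1$ contributes $b_n-b_{n-1}$. For large $t$, the term with $n=0$ contributes nothing and $b_0=0$. So the integral equals $\lim b_n=m(I)\int\varphi$. Thus $\Phi_t\to m(I)U_\infty$ in the weak$^*$ sense. The uniform Lipschitz bound allows us to take $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Fix $Y$ and consider points with $0\le y(w)\le Y$. Constants may depend on $f$, $Y$ and $\varphi$. Say that $w$ is \emph{$\varepsilon$-regular} if there is $0<\delta\le1/4$, with $\delta\ge2y(w)$, such that \eqref{sum} holds with $L=\infty$ with $\mathbb P_w$-probability at least $1-\varepsilon$. We claim that for such $w$,
\begin{equation}\label{reg}
\limsup_{t\to\infty}|U(w,t)-U_\infty|\le C\varepsilon.
\end{equation}

Let $\mathcal G$ be the tree of finite backward orbits of $w$ which satisfy \eqref{sum}, and let $I=(x_0-\delta,x_0+\delta)$. By Lemma~\ref{branch}, each $(z_0,\dots,z_n)\in\mathcal G$ gives a backward orbit $(\alpha,\psi_1(\alpha),\dots,\psi_n(\alpha))$ of each $\alpha\in I$. Two inverse branches of $F^n$ which agree at a point coincide. So different elements of $\mathcal G$ give different orbits of $\alpha$.

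The probabilities of two corresponding orbits are $e^{-S_n}$ and $\psi_n'(\alpha)$, whose ratio is $1+O(\varepsilon)$. Their values of $S_n$ differ by $O(\varepsilon)$. Hence their total contributions to $U(w,t)$ and to $U(\alpha,t)$ differ by at most $C\varepsilon$. The random orbit of $w$ leaves $\mathcal G$ with probability at most $\varepsilon$. By the comparison of probabilities, the random orbit of $\alpha$ leaves the copy of $\mathcal G$ with probability at most $C\varepsilon$. So the remaining contributions are also at most $C\varepsilon$. Therefore
$$
|U(w,t)-U(\alpha,t)|\le C\varepsilon
$$
for all $t$ and almost every $\alpha\in I$. Averaging over $I$ and applying Lemma~\ref{avg}, we obtain \eqref{reg}.

Now let $w$ satisfy \eqref{as}. If $w\in\T$, then $w$ is $\varepsilon$-regular for every $\varepsilon$, and so $U(w,t)\to U_\infty$. If $y(w)>0$, then
$$
\mathbb P_w\Bigl(\sum_{n>l}\frac{2y(z_n)}{d(x_n)}>\varepsilon\Bigr)\to0,\qquad l\to\infty.
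$$
By the Markov property and Chebyshev's inequality, the probability that $z_l$ is $\varepsilon$-regular, with $\delta=2y(z_l)$, tends to $1$. For fixed $l$ we have
$$
U(w,t)=\E_wU(z_l,t-S_l)+o(1),\qquad t\to\infty.
$$
Since $U$ is bounded, \eqref{reg} gives $U(w,t)\to U_\infty$ in this case too.

The exceptional set does not depend on $\varphi$, and the number of $S_n$ in any interval of length $1$ is bounded. By approximation from above and below, the convergence extends to $\varphi(v)=e^v1_{\{v\le0\}}$. By \eqref{M}, this says that $e^{-R}\mathcal M(w,R)\to1/\chi$.
\end{proof}

\section{Open problems}\label{s6}

In Theorem~\ref{thm1} the boundary count diverges almost everywhere, but for the interior count we only obtain divergence outside a set of small area.

\paragraph{Problem 1.} Does the interior count of the example diverge for almost every $w\in\D$?

\medskip
All moments of $\log|f'|$ are finite in the example, but our estimates do not give integrability of any power of $|f'|$.

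\paragraph{Problem 2.} Let $f$ be an inner function with $f(0)=0$ which is not a monomial, and assume that $f'$ belongs to the Hardy space $H^p$ for some $p>0$. Does \eqref{count} hold almost everywhere?

\medskip
Orbit counting for parabolic inner functions is also studied in \cite{IU1} and \cite{IU2}.

\paragraph{Problem 3.} Do Theorems~\ref{thm1} and~\ref{thm3} have analogues when the Denjoy--Wolff point lies on the unit circle?

\end{document}
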